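# Upper Bounds of the Fully Entangled Fraction with Dimension-Independent Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give upper bounds on the fully entangled fraction whose error is controlled for every state in every dimension $d$. The $k$-th bound is an explicit maximum over at most $e^{4k}$ Ky Fan norms, and it exceeds the exact value by at most $1/k$. For the known hierarchy of semidefinite bounds we prove that the error at level $k$ is at most $\min\{1/(k+1),\,40d^2/k^2\}$, and that the order $1/k$ is optimal uniformly in $d$. The first level determines the excess of the fully entangled fraction over $1/d^2$ within a factor of order $\ln d$, which is also optimal. This raises Watrous's threshold for mixed-unitary channels from $1/(d^2-1)$ to its true order $1/\ln d$.

PACS numbers: 03.67.-a, 03.67.Mn, 02.20.Qs

&nbsp;

The fully entangled fraction (FEF) governs the fidelity of teleportation [1], enters entanglement distillation [2], and decides whether a fidelity witness can detect a given state [3]. For two qubits it has a closed formula [4]. For general dimension, Li, Fei and Wang [5] bounded it by a Ky Fan norm of the correlation matrix, and further analytic bounds appeared in [6–8]. These bounds come without an estimate of their error. Gühne, Mao and Yu [3] gave a semidefinite bound, and Yu, Simnacher, Nguyen and Gühne [9] extended it to a hierarchy that converges to the FEF. The de Finetti estimates available for such constrained hierarchies grow with the dimension [10]. The recent dimension-free de Finetti theorem [11] has order $k^{-1/2}$ and does not include the constraints that define maximal entanglement.

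In this paper we first derive an explicit upper bound whose error is independent of the dimension. We then find the optimal dimension-independent rate of the hierarchy of [9]. It follows that the new bound has vanishing error at a cost polynomial in the dimension, which no fixed level of the hierarchy achieves. Finally we estimate from both sides the excess of the FEF over its minimal value, which is the quantity bounded in [5].

Let $\mathcal H=\mathbb C^d$, $d\ge2$, and $|\psi_+\rangle=d^{-1/2}\sum_i|ii\rangle$. For a $d\times d$ matrix $X$ put $|X\rangle=(I\otimes X)|\psi_+\rangle$, so that $\langle X|Y\rangle=\mathrm{Tr}(X^\dagger Y)/d$. The maximally entangled states are $P_U=|U\rangle\langle U|$ with $U$ unitary, and $P_+=P_I$. The FEF of a state $\rho$ on $\mathcal H\otimes\mathcal H$ is

$$\mathcal F(\rho)=\max_U f(U),\qquad f(U)=\langle U|\rho|U\rangle .$$

We write $\|X\|$ for the operator norm, $\|X\|_2$ for the Hilbert–Schmidt norm, and $\|X\|_{KF}=\mathrm{Tr}\sqrt{X^\dagger X}$.

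Take a spectral decomposition $\rho=\sum_{j=1}^r p_j|X_j\rangle\langle X_j|$ with all $p_j>0$. For $x\in\mathbb C^r$ and an integer $k\ge1$ define

$$g(x)=\frac{\big\|\sum_j x_j\sqrt{p_j}\,X_j\big\|_{KF}^2}{d^2\|x\|^2},\qquad 
\Lambda_k=\Big\{n\in(\mathbb Z+i\mathbb Z)^r:\ \sum_j\frac{|n_j|^2}{p_j}\le 2k^2\Big\},$$

with $g(0)=0$.

**Theorem 1:** Let $\mathcal U_k(\rho)=\frac1k+\max_{n\in\Lambda_k}g(n)$. For every $d$ and every state $\rho$,

$$\mathcal U_k(\rho)-\frac1k\ \le\ \mathcal F(\rho)\ \le\ \mathcal U_k(\rho).\tag{1}$$

The set $\Lambda_k$ has at most $e^{4k}$ elements.

**Proof:** Put $y_j(U)=\sqrt{p_j}\langle X_j|U\rangle$, so that $f(U)=\|y(U)\|^2$. Since $\max_U|\langle X|U\rangle|=\|X\|_{KF}/d$,

$$g(x)=\max_U\frac{|\langle x,y(U)\rangle|^2}{\|x\|^2}\quad(x\neq0),\qquad \mathcal F(\rho)=\max_x g(x).\tag{2}$$

This gives the left inequality.

Let $y=y(U)$ for an optimal $U$. Bessel's inequality gives $\sum_j|y_j|^2/p_j\le1$, hence $\sum_j|y_j|\le1$ by Cauchy–Schwarz. Put $\delta=1/(\sqrt2k)$, and obtain $n$ by rounding the real and imaginary parts of $y/\delta$ towards zero. Then $n\in\Lambda_k$ and

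$$\|y-\delta n\|^2\le\delta\sum_j\big(|\mathrm{Re}\,y_j|+|\mathrm{Im}\,y_j|\big)\le\sqrt2\,\delta=\frac1k .$$

The projection of $y$ on $\mathbb Cn$ has squared norm at most $g(n)$. The orthogonal component has squared norm at most $\|y-\delta n\|^2$. Thus $\mathcal F(\rho)\le g(n)+1/k$.

To count $\Lambda_k$, let $\vartheta(a)=\sum_{m\in\mathbb Z}e^{-am^2}$. Using $e^{-t}\le1/(et)$,

$$\ln\vartheta(a)\le\ln\frac{1+e^{-a}}{1-e^{-a}}=2\sum_{l\ \mathrm{odd}}\frac{e^{-la}}l\le\frac{\pi^2}{4ea}<\frac1a .$$

Therefore

$$|\Lambda_k|\le\sum_n\exp\Big(2k-\sum_j\frac{|n_j|^2}{kp_j}\Big)=e^{2k}\prod_j\vartheta\Big(\frac1{kp_j}\Big)^2\le e^{4k}.\qquad\square$$

The set $\Lambda_k$ is closed under setting coordinates to zero, so it can be listed one coordinate at a time. Hence $\mathcal U_k$ costs one diagonalization of $\rho$, at most $e^{4k}$ singular value decompositions of order $d$, and $e^{4k}\mathrm{poly}(d)$ further operations. The proof also supplies a nearly optimal unitary. For the maximizing $n$, a unitary polar factor $U$ of $\sum_jn_j\sqrt{p_j}X_j$ satisfies $f(U)\ge\mathcal U_k-1/k$.

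To compare (1) with earlier bounds, let $\lambda_i$ be generators of $SU(d)$ with $\mathrm{Tr}\lambda_i\lambda_j=2\delta_{ij}$, and let $M(\rho)$ have entries $m_{ij}=\frac14\mathrm{Tr}[\rho(\lambda_i\otimes\lambda_j)]$. As $2dM(P_+)$ is orthogonal, the bound of [5] reads

$$\mathcal F(\rho)\le\frac1{d^2}+4\|M(\rho)^TM(P_+)\|_{KF}=\frac1{d^2}+\frac2d\|M(\rho)\|_{KF}.\tag{3}$$

We use the hierarchy of [9] in the following form. Consider states $\omega$ supported on the symmetric subspace of $(\mathcal H\otimes\mathcal H)^{\otimes k}$ such that

$$\mathrm{Tr}_A\,\omega=(\mathrm{Tr}_{AB}\,\omega)\otimes\frac Id,\qquad \mathrm{Tr}_B\,\omega=(\mathrm{Tr}_{AB}\,\omega)\otimes\frac Id,\tag{4}$$

where $A,B$ are the two members of the last pair. Let $\omega_1$ be the reduced state of one pair, and put $\mathcal B_k(\rho)=\max_\omega\mathrm{Tr}\rho\,\omega_1$. Since $P_U^{\otimes k}$ is admissible, $\mathcal B_1\ge\mathcal B_2\ge\dots\ge\mathcal F$.

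The first level is the bound of [3], the maximum of $\mathrm{Tr}\rho\sigma$ over states $\sigma$ with maximally mixed marginals. It is exact for $d=2$ [3,12], and it is at most the largest eigenvalue of $\rho$, the bound of [6]. It is also at most (3). Indeed, for such $\sigma$ and Hermitian $X,Y$, Cauchy–Schwarz gives $|\mathrm{Tr}\,\sigma(X\otimes Y)|\le\|X\|_2\|Y\|_2/d$. So $\|M(\sigma)\|\le1/(2d)$, while $\mathrm{Tr}\rho\sigma=d^{-2}+4\mathrm{Tr}M(\rho)^TM(\sigma)$.

As an example, take the normalized projector on the antisymmetric subspace of two qutrits. Here $M(\rho)=-I/12$, so (3) gives $5/9$. The largest eigenvalue and $\mathcal B_1$ both equal $1/3$. Every antisymmetric $3\times3$ matrix has singular values of the form $(s,s,0)$, so $g(x)=2/9$ for $x\ne0$. Thus $\mathcal U_k=2/9+1/k$ for $k\ge2$, and $\mathcal F=2/9$.

*Remark.* The idea of searching a net in a space of small effective dimension comes from work on separability and operator norms [13]. For small $k$ the term $1/k$ may dominate, but $\min\{\mathcal U_k,\mathcal B_1\}$ never exceeds (3).

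Note also that (3) is not always exact for two qubits, contrary to the Corollary of [5]. For $\rho=(I-P_+)/(d^2-1)$ it gives $2/d^2$, whereas $\mathcal F=1/(d^2-1)$. At $d=2$ the discrepancy arises because unitaries induce only the orthogonal matrices of determinant one.

We now estimate the error of the hierarchy.

**Theorem 2:** For every $d$, every state $\rho$ and every $k\geq1$,

$$0\le\mathcal B_k(\rho)-\mathcal F(\rho)\le\min\Big\{\frac{\mathcal B_k(\rho)}{k\mathcal B_k(\rho)+1},\ \frac{40d^2}{k^2}\Big\}\le\frac1{k+1}.\tag{5}$$

**Proof:** We condition on a measurement of $k-1$ pairs, as in the polynomial kernel method [14]. The dimension is removed by inequality (6).

*(i) An inequality for one pair.* Let $\sigma\ge0$ have both marginals equal to $(\mathrm{Tr}\sigma)I/d$. For any vector $z$ and real $c$, put $N_z=I-c|z\rangle\langle z|$. We claim

$$\mathrm{Tr}\rho\sigma\le\mathcal F(\rho)\,\mathrm{Tr}\sigma+\mathrm{Tr}(N_z\rho N_z\sigma).\tag{6}$$

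Choose a unit vector $x$ with $\sqrt\rho\,z\in\mathbb Cx$. Put $v=\sqrt\rho\,x$ and $\rho'=\rho-|v\rangle\langle v|$. Then $0\le\rho'\le\rho$ and $\rho'z=0$, so $\rho'=N_z\rho'N_z\le N_z\rho N_z$.

Write $v=\sum_{i=1}^d s_i|a_ib_i\rangle$ in Schmidt form, and let $\psi=d^{-1/2}\sum_i|a_ib_i\rangle$. We have $\langle a_ib_i|\sigma|a_ib_i\rangle\le\mathrm{Tr}\sigma/d$, so positivity of $\sigma$ gives

$$\langle v|\sigma|v\rangle\le\frac{(\sum_is_i)^2}{d}\mathrm{Tr}\sigma=|\langle\psi|v\rangle|^2\,\mathrm{Tr}\sigma\le\mathcal F(\rho)\,\mathrm{Tr}\sigma .$$

This proves (6).

*(ii) A signed decomposition.* Every admissible $\omega$ is a finite sum

$$\omega=\sum_j\gamma_jP_{U_j}^{\otimes k},\qquad\gamma_j\in\mathbb R,\quad\sum_j\gamma_j=1.\tag{7}$$

To see this, let $a,b$ be multi-indices for the first and second members of the pairs, and realign $\omega$ as

$$\hat\omega=\sum\langle a,b|\omega|a',b'\rangle\,|b,b'\rangle\langle a,a'|.$$

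Realignment sends $P_U^{\otimes k}$ to $d^{-k}U^{\otimes k}\otimes\bar U^{\otimes k}$. By mixed Schur–Weyl duality [15], the commutant of these operators is generated by the permutations within each group of $k$ factors and by $e=\sum_{s,t}|ss\rangle\langle tt|$ acting on the last factors of the two groups.

The symmetric support of $\omega$ makes $\hat\omega$ commute with the permutations. By (4), both $\hat\omega e$ and $e\hat\omega$ equal $d^{-1}\widehat{\mathrm{Tr}_{AB}\omega}\otimes e$. The double commutant theorem places $\omega$ in the span of the $P_U^{\otimes k}$. Taking the Hermitian part and the trace gives (7).

Now let $z$ be a random vector, and let $E_z\ge0$ act on the first $k-1$ pairs. Put $w_z(U)=\mathrm{Tr}(E_zP_U^{\otimes(k-1)})$. Suppose that for constants $\alpha,\beta$ and all unitaries $U$,

$$\mathbb E\,w_z(U)=1,\qquad\mathbb E\big[w_z(U)\langle U|N_z\rho N_z|U\rangle\big]=\alpha f(U)+\beta(1-f(U)).\tag{8}$$

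For an optimal $\omega$, the operator

$$\sigma_z=\mathrm{Tr}_{1,\dots,k-1}[(E_z\otimes I)\omega]=\sum_j\gamma_jw_z(U_j)P_{U_j}$$

is positive and has marginals proportional to $I$. Applying (6) to it and averaging yields

$$\mathcal B_k-\mathcal F\le\alpha\mathcal B_k+\beta(1-\mathcal B_k).\tag{9}$$

To verify (8), write $z=\zeta|U\rangle+z_\perp$ with $z_\perp$ orthogonal to $|U\rangle$, and put $s=|\zeta|^2$. Then

$$N_z|U\rangle=(1-cs)|U\rangle-c\bar\zeta z_\perp.\tag{10}$$

*(iii) The first estimate.* Take $z$ standard complex Gaussian and $E_z=|z\rangle\langle z|^{\otimes(k-1)}/(k-1)!$. Then $s$ is exponentially distributed and $w_z=s^{k-1}/(k-1)!$. Hence $\mathbb Ew_z=1$, $\mathbb Ew_zs=k$ and $\mathbb Ew_zs^2=k(k+1)$.

The vector $z_\perp$ is centered, independent of $\zeta$, and has covariance $I-P_U$. So (8) holds with $\alpha=(1-ck)^2+c^2k$ and $\beta=c^2k$. For $c=\mathcal B_k/(k\mathcal B_k+1)$, the right side of (9) equals $\mathcal B_k/(k\mathcal B_k+1)$.

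*(iv) The second estimate.* We may assume $d\ge3$ and, by (iii), $k\ge40d^2$. We use a kernel made of sine modes, akin to the Dirichlet eigenfunctions that occur in port-based teleportation and unitary estimation [16]. Put $\ell=\lfloor(k-1)/d\rfloor$ and $L=\ell+d+1\ge k/d$. The functions

$$\phi_j(\theta)=\sqrt{\frac2L}\sum_{l=1}^{L-1}\sin\frac{\pi jl}L\,e^{i(l-1)\theta},\qquad j=1,\dots,d,$$

are orthonormal for $d\theta/2\pi$. For a unitary $W$ with eigenvalues $e^{i\theta_l}$, set

$$q(W)=\frac{\det[\phi_j(\theta_l)]}{\det[e^{i(j-1)\theta_l}]}.$$

This is a symmetric polynomial of degree at most $\ell$ in each eigenvalue. It is therefore a polynomial of degree at most $d\ell\le k-1$ in the entries of $W$. Let $q_h$ be its homogeneous part of degree $h$.

Take $z=|V\rangle$ with $V$ Haar distributed, and put $W=V^\dagger U$. Each $q_h(W)$ is a linear functional of $|U\rangle^{\otimes h}$, so $w_z(U)=\sum_h|q_h(W)|^2$ has the required form. This weight is the average of $|q|^2$ over a global phase of $W$. Since $N_z$ does not depend on that phase, we may use the weight $|q(W)|^2$ in (8). By Weyl's integration formula it defines a probability measure with eigenangle density $|\det[\phi_j(\theta_l)]|^2/d!$. In the rest of the proof $\mathbb E$ refers to this measure.

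The measure is invariant under conjugation, which acts irreducibly on traceless matrices. Hence, given the spectrum of $W$, the vector $z_\perp=|U(W^\dagger-\zeta I)\rangle$ is centered with covariance $(1-s)(I-P_U)/(d^2-1)$. By (10), condition (8) holds with

$$\alpha=\mathbb E(1-cs)^2,\qquad\beta=\frac{c^2\,\mathbb E[s(1-s)]}{d^2-1}.$$

Here $s=(C^2+S^2)/d^2$, where $C=\sum_l\cos\theta_l$ and $S=\sum_l\sin\theta_l$.

For a Slater determinant, a statistic $\sum_l\chi(\theta_l)$ has mean $\sum_j\langle\phi_j,\chi\phi_j\rangle$ and variance $\sum_j\|(I-\Pi)\chi\phi_j\|^2$, where $\Pi$ projects on the span of the $\phi_j$. The function $(\cos\theta-\cos\frac{\pi j}L)\phi_j$ contains only the frequencies $-1$ and $L-1$, and has squared norm $L^{-1}\sin^2\frac{\pi j}L$. Thus $\mathbb EC=da$ with $a=1-\eta$, where

$$\eta=\frac1d\sum_{j=1}^d\Big(1-\cos\frac{\pi j}L\Big)\le\frac{\pi^2(d+1)(2d+1)}{12L^2}\le\frac{2.6\,d^4}{k^2}<0.002 .$$

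From $\sin^2\theta\le2(1-\cos\theta)$ we obtain

$$\mathrm{Var}\,C\le\frac{2d\eta}L\le\frac\eta{20},\qquad\sum_j\langle\phi_j,\sin^2\theta\,\phi_j\rangle\le2d\eta .$$

Each $|\phi_j|^2$ is even. For real $u$, the Andréief identity and Hadamard's inequality give

$$\mathbb Ee^{uS}=\det[\langle\phi_j,e^{u\sin\theta}\phi_l\rangle]\le\prod_j\langle\phi_j,\cosh(u\sin\theta)\phi_j\rangle\le e^{2d\eta(\cosh u-1)},$$

where we used $\cosh(u\sin\theta)-1\le(\cosh u-1)\sin^2\theta$. Taking $u^2=3/d\le1$, we get

$$\frac{u^4}{24}\,\mathbb ES^4\le\mathbb E\cosh(uS)-1\le e^{3.26\eta}-1\le3.3\eta ,$$

so $\mathbb ES^4\le9d^2\eta$.

Since $|s-a^2|\le2|C-da|/d+S^2/d^2$, it follows that $[\mathbb E(s-a^2)^2]^{1/2}\le3.45\sqrt\eta/d$. Also $\mathbb E(1-s)\le1-a^2\le2\eta$. With $c=a^{-2}$, both $\alpha$ and $\beta$ are at most $13\eta/d^2\le40d^2/k^2$. Now (9) completes the proof. $\square$

The first rate in (5) is optimal up to a constant factor.

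**Theorem 3:** There is an absolute constant $c_0>0$ such that, for every $k\ge1$ and every $d\ge k/c_0$, some state satisfies $\mathcal B_k(\rho)-\mathcal F(\rho)\ge c_0/k$.

**Proof:** We use a theorem of Grigoriev and Schoenebeck [17], which was applied to separability in [18]. It provides constants $\gamma,\Delta>0$ and, for all large $n$, a system of $m\le\Delta n$ equations $x_ax_bx_c=\pm1$, each in three distinct variables, with two properties.

- Every $x\in\{\pm1\}^n$ violates at least $m/4$ equations.
- There is a linear functional $\tilde{\mathbb E}$ on functions on $\{\pm1\}^n$ of degree at most $\gamma n$, such that $\tilde{\mathbb E}1=1$, $\tilde{\mathbb E}|p|^2\ge0$ for $\deg p\le\gamma n/2$, and $\tilde{\mathbb E}x_ax_bx_c$ equals the right side of each equation.

Fix such an $n=O(k)$ with $\gamma n\ge6k$.

Let $\Sigma_e$ be the set of four solutions of equation $e$ in its three variables. Label a basis by $0,1,\dots,n$ and by all pairs $(e,h)$ with $h:\Sigma_e\to\{\pm1,\pm i\}$. The dimension is $d_0=1+n+256m=O(k)$. Let $J_e$ consist of the label $0$, the three variables of $e$, and the 256 labels $(e,h)$. For $\xi\in\Sigma_e$ define a vector $y^\xi$ supported on $J_e$ by

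$$y^\xi_0=1,\qquad y^\xi_a=\xi_a,\qquad y^\xi_{(e,h)}=h(\xi).$$

These four vectors are linearly independent. Let $\Pi_e$ project on their span. Identify the basis vector labelled $t$ with $|tt\rangle$, and set $\rho=\frac1{4m}\sum_e\Pi_e$. If $u$ is the diagonal of $U$, then

$$f(U)=\frac1{4md_0}\sum_e\|\Pi_eu\|^2.\tag{11}$$

The right side is convex in $u$, so for an upper bound we may assume that all $|u_t|=1$. Then $\|\Pi_eu\|^2\le260$, with equality only if $u=\sum_\xi c_\xi y^\xi$ on $J_e$. In that case $|\sum_\xi c_\xi h(\xi)|^2=1$ for all $h$. Multiplying by $\overline{h(\xi)}h(\xi')$ and averaging over $h$ gives $c_\xi\bar c_{\xi'}=0$ for $\xi\ne\xi'$. So on $J_e$ the vector $u$ is a phase times a single $y^\xi$.

By compactness there is an absolute $\delta>0$ such that $\|\Pi_eu\|^2\le260-\delta$ whenever the assignment $x_a=\mathrm{sgn}\,\mathrm{Re}(u_a\bar u_0)$ violates $e$, with the convention $\mathrm{sgn}\,0=1$. Hence

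$$\mathcal F(\rho)\le\frac{260-\delta/4}{4d_0}.$$

Next let $U(x)$ be the diagonal unitary with entries $1$, $x_a$ and $h(x|_e)$, where each $h$ is extended by $1$ outside $\Sigma_e$. These entries have degree at most three in $x$, so $\omega=\tilde{\mathbb E}P_{U(x)}^{\otimes k}$ is a state. It has symmetric support and satisfies (4), because these linear conditions hold for every $x$.

On the three variables of $e$, the functional $\tilde{\mathbb E}$ is a probability distribution supported on $\Sigma_e$, since indicator functions are squares. Thus (11) gives $\mathcal B_k(\rho)\ge260/(4d_0)$. The gap is at least $\delta/(16d_0)$.

For $d\ge d_0$ put $N=\lfloor d/d_0\rfloor$ and $\kappa=Nd_0/d\ge1/2$. Replace each $X_j$ in the spectral decomposition of $\rho$ by $\kappa^{-1/2}(X_j\otimes I_N)\oplus0$, and replace $U(x)$ by $(U(x)\otimes I_N)\oplus I$. This multiplies $\mathrm{Tr}\rho\,\omega_1$ by $\kappa$, and by (2) it does the same to $\mathcal F$. $\square$

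*Remark.* The state $\omega$ above stays positive when any set of pairs is transposed, so adding these constraints to the hierarchy does not help. Level $k$ uses matrices of order $\binom{d^2+k-1}{k}$. This is polynomial in $d$ only for bounded $k$, and then the worst-case error does not tend to zero. In contrast, $\mathcal U_k$ with $k=\lceil\ln d\rceil$ has polynomial cost and error at most $1/\ln d$.

The same construction applies to 3-SAT clauses, with seven solutions in place of four. It maps a formula with $m$ clauses to a state with $d=O(m)$. The FEF drops by $\Omega(1/m)$ from its value for satisfiable formulas when a constant fraction of the clauses must fail. The gap exponential time hypothesis [19] states that these two cases cannot be distinguished in time $2^{o(m)}$. Under that hypothesis, no method attains error $1/k$ in time $2^{o(k)}\mathrm{poly}(d)$.

These bounds sharpen the application to distillation considered in [5]. For a state violating the reduction criterion, the protocol of [2] can start after a local unitary if $\mathcal F>1/d$, and otherwise it needs a filtering step. By Theorem 1, filtering is needed if $\mathcal U_k\le1/d$. If $\mathcal U_k>1/d+1/k$, the polar factor described after Theorem 1 makes filtering unnecessary. Every state with $\mathcal F\ne1/d$ is decided once $k>|\mathcal F-1/d|^{-1}$.

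For weakly correlated states, the relative error in the excess $\mathcal F-1/d^2$ matters more than the absolute error. The state $(I-P_+)/(d^2-1)$ shows that (3) can overestimate this excess by a factor $d^2-1$. The noncommutative little Grothendieck inequality [20] gives $\mathcal B_1\le2\mathcal F$, but this does not control the excess.

**Theorem 4:** For every state $\rho$,

$$\frac{\mathcal B_1(\rho)-d^{-2}}{1656\ln(2ed)}\ \le\ \mathcal F(\rho)-\frac1{d^2}\ \le\ \mathcal B_1(\rho)-\frac1{d^2}.\tag{12}$$

The order $\ln d$ cannot be reduced.

**Proof:** Let $T=\sum_{ij}m_{ij}\lambda_i\otimes\lambda_j$. Both partial traces of $T$ vanish. Put $Q(X)=\langle X|T|X\rangle$ and

$$\mu=\max_UQ(U)=\mathcal F-d^{-2},\qquad\nu=\max_{\|X\|\le1}Q(X),\qquad\tau=\tfrac12\|T\|_{KF}.$$

The positive and negative parts of $T$ both have trace $\tau$. Hence $\mathrm{Tr}\,TR\ge-\tau\|R\|$ for $R\ge0$.

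*(i) From $\mathcal B_1$ to contractions.* This step is the random-sign rounding of [21]. Write an optimal $\sigma$ as $\sum_j|K_j\rangle\langle K_j|$, so that $\sum_jK_jK_j^\dagger=\sum_jK_j^\dagger K_j=I$. Let $Z=\sum_j\pm K_j$ with independent uniform signs. Theorem 1.5 of [22] gives $\Pr(\|Z\|\ge t)\le2de^{-t^2/2}$. Integrating the tail,

$$\mathcal B_1-d^{-2}=\mathbb EQ(Z)\le\nu\,\mathbb E\|Z\|^2\le2\ln(2ed)\,\nu.\tag{13}$$

*(ii) A bound on $\tau$.* Let $G=(G_1+iG_2)/\sqrt{2d}$, where $G_1,G_2$ are independent real standard Gaussian matrices. Each $\|G_l\|$ has mean at most $2\sqrt d$ and variance at most one [23]. So $\mathbb E\|G\|^2\le8+2/d\le9$.

The vector $|G\rangle$ has covariance $I/d^2$. Let $|G_+\rangle$ be its projection on the positive spectral subspace of $T$. The remainder is centered and independent of $G_+$, so $\mathbb E\|G_+\|^2\le9$ by Jensen's inequality. Thus

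$$\tau/d^2=\mathbb EQ(G_+)\le9\nu.\tag{14}$$

*(iii) From contractions to unitaries.* The form $Q$ is indefinite, so convexity is not available. Put $\epsilon^2=1/414$, and choose $K$ with $\|K\|\le\epsilon$ and $Q(K)=\epsilon^2\nu$. Conjugating $T$ by a local unitary leaves $\mu,\nu,\tau$ unchanged, so we may assume that $K$ is diagonal and nonnegative.

With $D=(I-K^2)^{1/2}$ and $V$ Haar distributed, consider the matrix Möbius transform [24]

$$U=D^{-1}(K+V)(I+KV)^{-1}D=K+\sum_{n\ge0}(-1)^nY_n,\qquad Y_n=DV(KV)^nD .$$

It is unitary, because $(K+V)^\dagger D^{-2}(K+V)=(I+KV)^\dagger D^{-2}(I+KV)$. Averaging over the phase of $V$ removes all cross terms, so

$$\mu\ge\mathbb EQ(U)=\epsilon^2\nu+\sum_{n\ge0}\mathrm{Tr}\,TR_n,\qquad R_n=\mathbb E|Y_n\rangle\langle Y_n|.\tag{15}$$

For $n=0$ we have $R_0=D^2\otimes D^2/d^2$. Since the partial traces of $T$ vanish,

$$\mathrm{Tr}\,TR_0=\mathrm{Tr}[T(K^2\otimes K^2)]/d^2\ge-\epsilon^4\tau/d^2 .$$

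For $n=1$, the fourth moments of Haar measure [25] give

$$R:=\mathbb E|VKV\rangle\langle VKV|=\frac1{d^2-1}\Big[|K\rangle\langle K|+\frac{\mathrm{Tr}K^2}d\,I-\frac{K^2\otimes I+I\otimes K^2}{d^2}\Big].$$

Hence $\mathrm{Tr}\,TR=Q(K)/(d^2-1)\ge0$ and $\|R\|\le2\epsilon^2/(d^2-1)\le3\epsilon^2/d^2$. Now $R_1=(D\otimes D)R(D\otimes D)$ and $\|D\otimes D-I\|\le\epsilon^2$. It follows that $\|R_1-R\|\le6\epsilon^4/d^2$, and so

$$\mathrm{Tr}\,TR_1\ge-12\epsilon^4\tau/d^2 .$$

For $n\ge2$ we use the Poincaré inequality on $U(d)$. Let $H_a$ be a Hilbert–Schmidt orthonormal basis of Hermitian matrices, and let $\partial_a$ differentiate along $Ve^{itH_a}$. On the representation with highest weight $(l_1\ge\dots\ge l_d)\ne0$, the operator $-\sum_a\partial_a^2$ has eigenvalue $\sum_il_i^2+\sum_{i<j}(l_i-l_j)\ge d$. Therefore

$$\mathbb E|h|^2\le\frac1d\,\mathbb E\sum_a|\partial_ah|^2\qquad\text{whenever }\mathbb Eh=0 .$$

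Apply this to $h=\mathrm{Tr}(X^\dagger Y_n)$ for a fixed matrix $X$. By the product rule, $\partial_ah=i\,\mathrm{Tr}(\Gamma H_a)$ for a matrix $\Gamma$ with $\|\Gamma\|_2\le(n+1)\epsilon^n\|X\|_2$. So

$$\langle X|R_n|X\rangle=\frac{\mathbb E|h|^2}{d^2}\le\frac{(n+1)^2\epsilon^{2n}}{d^2}\langle X|X\rangle .$$

The terms with $n\ge2$ thus contribute at least $-10\epsilon^4\tau/d^2$ to (15).

Adding the three contributions and using (14),

$$\mu\ge\epsilon^2\nu-23\epsilon^4\tau/d^2\ge(\epsilon^2-207\epsilon^4)\nu=\nu/828 .$$

Together with (13), this proves (12).

*(iv) Optimality.* By [26] there is an absolute $c_1>0$ such that, for each $d$, some real symmetric $d\times d$ matrix $A$ with zero diagonal and some real unit vectors $v_i$ satisfy

$$\sum_{ij}A_{ij}\langle v_i,v_j\rangle\ge c_1b\ln d,\qquad b=\max_{x\in\{\pm1\}^d}x^TAx>0 .$$

Take $\rho=I/d^2+t\sum_{ij}A_{ij}|ii\rangle\langle jj|$ with $t>0$ small. The state $\sigma=d^{-1}\sum_{ij}\langle v_i,v_j\rangle|ii\rangle\langle jj|$ has maximally mixed marginals, so $\mathcal B_1-d^{-2}\ge c_1tb(\ln d)/d$.

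If $u$ is the diagonal of a unitary, then $\mathrm{Re}\,u$ and $\mathrm{Im}\,u$ lie in $[-1,1]^d$. The form $x^TAx$ is affine in each coordinate, so $u^\dagger Au\le2b$. Hence $\mathcal F-d^{-2}\le2tb/d$. $\square$

Let $\Omega$ be the completely depolarizing channel. Let $p_d$ be the largest $p\le1$ such that $p\Phi+(1-p)\Omega$ is a mixture of unitary channels for every unital channel $\Phi$ on $\mathcal H$. Watrous [27] proved $p_d\ge1/(d^2-1)$.

**Corollary:** The threshold $p_d$ has order $1/\ln d$:

$$\frac1{1656\ln(2ed)}\le p_d\le\frac2{c_1\ln d}.$$

**Proof:** Unital channels correspond to Choi states $\sigma$ with maximally mixed marginals, and unitary channels correspond to the $P_U$. Any separating Hermitian operator becomes a state after adding a multiple of $I$ and rescaling. Hence all the states $p\sigma+(1-p)I/d^2$ lie in the convex hull of the $P_U$ exactly when $p(\mathcal B_1-d^{-2})\le\mathcal F-d^{-2}$ for all $\rho$. Now apply (12) and step (iv). $\square$

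We have not optimized the constant. As it stands, the lower bound exceeds that of [27] for $d\ge103$.

In summary, the FEF of any bipartite state is determined within $1/k$ by at most $e^{4k}$ Ky Fan norms, whatever the dimension. The semidefinite hierarchy has worst-case error of order exactly $1/k$ over all dimensions, and error $O(d^2/k^2)$ in dimension $d$. Its first level fixes the excess over $1/d^2$ within an optimal logarithmic factor. Whether the order $k^{-2}$ is optimal for fixed $d\ge3$ remains open.

**References**

[1] M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. A **60**, 1888 (1999).

[2] M. Horodecki and P. Horodecki, Phys. Rev. A **59**, 4206 (1999).

[3] O. Gühne, Y. Mao and X.-D. Yu, Phys. Rev. Lett. **126**, 140503 (2021).

[4] J. Grondalski, D. M. Etlinger and D. F. V. James, Phys. Lett. A **300**, 573 (2002).

[5] M. Li, S.-M. Fei and Z.-X. Wang, arXiv:0810.0869.

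[6] R.-J. Gu, M. Li, S.-M. Fei and X. Li-Jost, arXiv:1001.4756.

[7] X. Huang, N. Jing and T. Zhang, arXiv:1605.08641.

[8] X.-N. Zhu, G. Bao, M. Li, M.-J. Zhao and S.-M. Fei, arXiv:2602.21471.

[9] X.-D. Yu, T. Simnacher, H. C. Nguyen and O. Gühne, arXiv:2012.00554.

[10] M. Berta, F. Borderi, O. Fawzi and V. B. Scholz, Math. Program. **194**, 781 (2022).

[11] F. G. Jeronimo, P. Wu and H. Xu, arXiv:2608.02590.

[12] L. J. Landau and R. F. Streater, Linear Algebra Appl. **193**, 107 (1993).

[13] Y. Shi and X. Wu, Theor. Comput. Sci. **598**, 51 (2015); F. G. S. L. Brandão and A. W. Harrow, arXiv:1509.05065.

[14] M. Navascués, M. Owari and M. B. Plenio, Phys. Rev. A **80**, 052306 (2009); K. Fang and H. Fawzi, Math. Program. **190**, 331 (2021).

[15] G. Benkart, M. Chakrabarti, T. Halverson, R. Leduc, C. Lee and J. Stroomer, J. Algebra **166**, 529 (1994).

[16] M. Christandl, F. Leditzky, C. Majenz, G. Smith, F. Speelman and M. Walter, arXiv:1809.10751; S. Yoshida, Y. Koizumi, M. Studziński, M. T. Quintino and M. Murao, arXiv:2408.11902.

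[17] D. Grigoriev, Theor. Comput. Sci. **259**, 613 (2001); G. Schoenebeck, Proc. 49th FOCS, 593 (2008).

[18] A. W. Harrow, A. Natarajan and X. Wu, arXiv:1612.09306.

[19] I. Dinur, ECCC TR16-128 (2016); P. Manurangsi and P. Raghavendra, Proc. 44th ICALP (2017).

[20] U. Haagerup, Adv. Math. **56**, 93 (1985); A. Naor, O. Regev and T. Vidick, Theory Comput. **10**, 257 (2014).

[21] A. Nemirovski, Math. Program. **109**, 283 (2007); A. M.-C. So, Math. Program. **130**, 125 (2011).

[22] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[23] K. R. Davidson and S. J. Szarek, in *Handbook of the Geometry of Banach Spaces*, Vol. 1 (North-Holland, 2001), p. 317.

[24] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains* (AMS, 1963).

[25] B. Collins and P. Śniady, Commun. Math. Phys. **264**, 773 (2006).

[26] N. Alon, K. Makarychev, Y. Makarychev and A. Naor, Invent. Math. **163**, 499 (2006).

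[27] J. Watrous, arXiv:0807.2668.
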